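# Russell's theorem on Graham's variety from one connected stabilizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Russell proved that every simple $SL_n$-equivariant perverse sheaf on the nilpotent cone is a summand of the direct image of the constant sheaf on Graham's variety. We give a short proof. Above a nilpotent matrix $x$ in Jordan form there is a point whose stabilizer is connected and whose orbit under the centralizer of $x$ has the dimension of the whole fibre. The components of this orbit give the regular representation of the component group of the centralizer. The same proof applies in every Lie type to elements that are regular in a Levi subalgebra, where the result was recently obtained case by case by Graham, Precup and Russell.

## 1. Introduction

### 1.1. Graham's variety

Let $G$ be a simply connected complex semisimple group of rank $r$, with Borel subgroup $B=TU$. Lie algebras are denoted by fraktur letters and stabilizers by superscripts. Let $X$ be the character lattice of $T$, let $\Delta$ be the set of simple roots, and fix root vectors $e_\alpha$ for $\alpha\in\Delta$. The nilpotent cone $\mathcal N\subset\mathfrak g$ has dimension $N=2\dim\mathfrak u=\dim\mathfrak g-r$.

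We recall Graham's construction [Gr, §§3.2, 4]. Put
$$\Lambda=X\cap\mathbb Q_{\ge0}\Delta,\qquad W=\operatorname{Spec}\mathbb C[\Lambda].$$
A point of the toric variety $W$ is a homomorphism of monoids $y:(\Lambda,+)\to(\mathbb C,\cdot)$. The group $B$ acts on $W$, with $U$ acting trivially and $(ty)(\lambda)=\lambda(t)y(\lambda)$ for $t\in T$. The map
$$q:W\to\mathfrak u/[\mathfrak u,\mathfrak u],\qquad q(y)=\sum_{\alpha\in\Delta}y(\alpha)e_\alpha,$$
is $B$-equivariant. Set
$$\widetilde{\mathfrak u}=\{(y,v)\in W\times\mathfrak u:\ q(y)=v \bmod[\mathfrak u,\mathfrak u]\}.$$
*Graham's variety* is $\widetilde{\mathcal M}=G\times^B\widetilde{\mathfrak u}$. It has a $G$-equivariant map
$$\tilde\mu:\widetilde{\mathcal M}\to\mathcal N,\qquad [g,(y,v)]\mapsto g\cdot v,$$
also called the *extended Springer resolution*. With coefficients in $k=\overline{\mathbb Q}_\ell$ or $\mathbb C$, put
$$K=R\tilde\mu_*\,k_{\widetilde{\mathcal M}}[N].$$

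For $x\in\mathcal N$, write
$$\mathcal O_x=G\cdot x,\qquad F_x=\tilde\mu^{-1}(x),\qquad A_x=G^x/(G^x)^\circ,$$
$$d_x=\tfrac12(N-\dim\mathcal O_x)=\tfrac12(\dim\mathfrak g^x-r).$$
The simple $G$-equivariant perverse sheaves on $\mathcal N$ are the complexes $\mathrm{IC}(\mathcal O_x,\rho)$, where $\rho$ is an irreducible representation of $A_x$.

### 1.2. The theorem

**Theorem 1** (Russell [Ru, Theorem 5.4]). *If $G=SL_n(\mathbb C)$, then every simple $G$-equivariant perverse sheaf on $\mathcal N$ is a direct summand of $K$.*

A nilpotent matrix in Jordan form is a sum of distinct simple root vectors $E_{i,i+1}$. So Theorem 1 follows from the next statement, which is the one we prove.

**Theorem 2.** *Let $G$ be of any type, let $I\subset\Delta$, and put $x=\sum_{\alpha\in I}e_\alpha$. Then $A_x$ has a free orbit on the set of $d_x$-dimensional irreducible components of $F_x$. For every irreducible representation $\rho$ of $A_x$, the complex $\mathrm{IC}(\mathcal O_x,\rho)$ is a direct summand of $K$, with multiplicity at least $\dim\rho$.*

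The orbits in Theorem 2 are called *Levi-regular*.

### 1.3. Previous proofs

Russell [Ru] computes the fibres of $q$ and matches them with the known fundamental groups of nilpotent orbits. She then selects a cell in the Shimomura–Tymoczko affine paving of the Springer fibre. A count with tableaux shows that the cell has maximal dimension, and a computation with roots shows that Graham's variety is a covering space over it. This covering is trivial because the cell is simply connected.

Graham, Precup and Russell have since proved three stronger results.

- In [GPR1] they identify $K$, for $SL_n$, with the sum of Lusztig's induced complexes. The generalized Springer correspondence [Lu] then gives Theorem 1 with exact multiplicities.
- In [GPR2] they pave the fibres $F_x$, for $SL_n$, by finite quotients of affine spaces, and describe the action of the centre on the cells using tableaux. Theorem 1 can be read off from the top-dimensional cells.
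- In [GPR3, Theorems 1.1 and 1.2] they identify $K$ with a sum of induced complexes in every type. They also show that every equivariant irreducible local system on a Levi-regular orbit occurs. That proof uses Lusztig's symbols in the classical types, the Lusztig–Spaltenstein correspondence for spin groups, and a separate argument for the exceptional groups.

### 1.4. What is new

The contribution of this paper is the proof. We take the $G^x$-orbit of one explicit point of $F_x$ and observe that the stabilizer of this point is connected. This forces $A_x$ to act freely on the components of the orbit, whatever the group $A_x$ is.

We therefore need not compute $A_x$ or the fibres of $q$. We also use no pavings, tableaux, covering spaces or Springer correspondence. Lemmas 4 and 5 below replace Theorem 2.3, Sections 3 and 4, and the covering argument in Proposition 5.3 of [Ru]. With no extra work they give a case-free proof of the occurrence statement in [GPR3, Theorem 1.2]. We do not reprove the exact multiplicities of [GPR1, GPR3], which are not part of Theorem 1.

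The separate ingredients are classical. The reduction in Section 2 is the argument of Borho and MacPherson [BM], which Russell also uses. Connectedness of stabilizers on a normal toric variety is standard [Fu, §3.1], and appears in the proof of [Ru, Proposition 3.2]. In type $A$, the image of our orbit in the flag variety is known to be dense in a "Bala–Carter component" of the Springer fibre [Fr, §2.1.3]. We prove what we need of each of these.

## 2. The standard reduction

We use the basic formalism of equivariant perverse sheaves and three general facts. All three are also used in Russell's proof.

**(F1)** The Springer resolution $\mu:G\times^B\mathfrak u\to\mathcal N$ is proper, and $\dim\mu^{-1}(x)\le d_x$ for every $x\in\mathcal N$ [St, BM].

**(F2)** An irreducible variety $Y$ that is locally a quotient of a smooth variety by a finite group is rationally smooth [Br]. Hence $k_Y[\dim Y]$ is its intersection cohomology complex [BM].

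**(F3)** The direct image of the intersection cohomology complex of an irreducible variety under a proper map is a direct sum of shifts of simple perverse sheaves. This is the decomposition theorem [BBD, Théorème 6.2.5].

**Lemma 3.** *The complex $K$ is a semisimple perverse sheaf. For every $x\in\mathcal N$ we have $\dim F_x\le d_x$. The multiplicity of $\mathrm{IC}(\mathcal O_x,\rho)$ in $K$ equals the multiplicity of $\rho$ in the permutation representation of $A_x$ on the $d_x$-dimensional irreducible components of $F_x$.*

*Proof.* Choose $m\ge1$ with $X\subset\frac1m\mathbb Z\Delta$. The ring $\mathbb C[\frac1m\mathbb Z_{\ge0}\Delta]$ is a polynomial ring, finite over $\mathbb C[\mathbb Z_{\ge0}\Delta]$. Its ring of invariants under the finite group $\Gamma=\operatorname{Hom}\big((\frac1m\mathbb Z\Delta)/X,\mathbb C^\times\big)$ is $\mathbb C[\Lambda]$. Thus $W=\mathbb C^r/\Gamma$ and $q$ is finite.

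It follows that $\tilde\mu$ is a finite map $\widetilde{\mathcal M}\to G\times^B\mathfrak u$ followed by $\mu$. By (F1), $\tilde\mu$ is proper and $\dim F_x\le d_x$. Moreover, $\widetilde{\mathcal M}$ is a locally trivial bundle over $G/B$ with fibre $\widetilde{\mathfrak u}\cong W\times[\mathfrak u,\mathfrak u]$. So it is irreducible of dimension $N$, and (F2) applies to it. In particular $K$ is Verdier self-dual.

By proper base change, $\mathcal H^i(K)_x=H^{i+N}(F_x,k)$, which vanishes for $i>-\dim\mathcal O_x$. Together with self-duality, this shows that $K$ is perverse. It is semisimple by (F3). Since it is $G$-equivariant, so are its simple summands.

A simple summand belonging to an orbit other than $\mathcal O_x$ has no stalk cohomology at $x$ in degree $-\dim\mathcal O_x$, by the support condition for intersection cohomology. Let $m_\rho$ be the multiplicity of $\mathrm{IC}(\mathcal O_x,\rho)$ in $K$. Taking stalks in that degree gives an isomorphism of $A_x$-modules
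$$\bigoplus_\rho\rho^{\oplus m_\rho}\cong H^{2d_x}(F_x,k).$$
The variety $F_x$ is complete of dimension at most $d_x$. So the right side is the permutation representation on its $d_x$-dimensional irreducible components. ∎

## 3. Proof of Theorem 2

Fix $I\subset\Delta$ and $x=\sum_{\alpha\in I}e_\alpha$. Write $\mathbb QI$ for the rational span of $I$, and define $y:\Lambda\to\mathbb C$ by
$$y(\lambda)=\begin{cases}1&\text{if }\lambda\in\mathbb QI,\\ 0&\text{otherwise.}\end{cases}$$
Elements of $\Lambda$ have nonnegative coefficients in the simple roots, so a sum of two of them lies in $\mathbb QI$ exactly when both do. Thus $y$ is a point of $W$. Since $q(y)=x\bmod[\mathfrak u,\mathfrak u]$, we obtain a point
$$p=[1,(y,x)]\in F_x .$$
Its stabilizer in $G$ is $H=B^y\cap B^x$.

**Lemma 4.** *The group $H$ is connected.*

*Proof.* The group $T^y$ is the common kernel of the characters in $\Lambda\cap\mathbb QI$. These generate the group $X\cap\mathbb QI$, because adding a large multiple of $\sum_{\alpha\in I}\alpha$ moves any element of that group into $\Lambda$. So the character group of $T^y$ is $X/(X\cap\mathbb QI)$. This is torsion-free, so $T^y$ is a torus.

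Every $\alpha\in I$ is trivial on $T^y$, so $T^y$ fixes $x$. Since $B^y=T^yU$, it follows that $H=T^yU^x$. The group $U^x$ is connected, as is every unipotent group in characteristic zero. Hence $H$ is connected. ∎

**Lemma 5.** *The orbit $G^x\cdot p$ has dimension $d_x$.*

*Proof.* Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$, where $\mathfrak l$ is the standard Levi subalgebra with simple roots $I$, and $\mathfrak n_+$ and $\mathfrak n_-$ are the sums of the remaining positive and negative root spaces. For $\mathfrak{sl}_n$, these summands are the matrices below, on and above the diagonal blocks given by the Jordan blocks of $x$. Since $x\in\mathfrak l$, the operator $\operatorname{ad}x$ preserves each summand, and
$$\mathfrak g^x=\mathfrak n_-^x\oplus\mathfrak l^x\oplus\mathfrak n_+^x .$$

The Killing form identifies $\mathfrak n_-$ with the dual of $\mathfrak n_+$, and $\operatorname{ad}x|_{\mathfrak n_-}$ with minus the transpose of $\operatorname{ad}x|_{\mathfrak n_+}$. Hence $\dim\mathfrak n_-^x=\dim\mathfrak n_+^x$.

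The element $x$ is the standard regular nilpotent element of $\mathfrak l$, so
$$\dim\mathfrak l^x=r\qquad\text{and}\qquad\mathfrak l^x\subset\mathfrak b .$$
For $\mathfrak{sl}_n$, this holds because the matrices commuting with a Jordan block are the polynomials in that block. In general it is a classical result of Kostant [Ko]; see also [CM, §4.1].

These facts give $\dim\mathfrak g^x=r+2\dim\mathfrak n_-^x$ and $\mathfrak b^x=\mathfrak l^x\oplus\mathfrak n_+^x$. Since $H\subset B^x$, we get
$$\dim G^x\cdot p\ \ge\ \dim\mathfrak g^x-\dim\mathfrak b^x=\dim\mathfrak n_-^x=d_x .$$
Equality holds because $G^x\cdot p\subset F_x$ and $\dim F_x\le d_x$. ∎

*Proof of Theorem 2.* The irreducible components of $G^x\cdot p\cong G^x/H$ are its $(G^x)^\circ$-orbits. By Lemma 4 we have $H\subset(G^x)^\circ$, so the set of these orbits is
$$(G^x)^\circ\backslash G^x/H=A_x ,$$
with $A_x$ acting by left translation.

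By Lemma 5 each of these orbits has dimension $d_x$, so its closure is a $d_x$-dimensional irreducible component of $F_x$. Distinct orbits have distinct closures, since an orbit is open and dense in its closure. We have therefore found a free $A_x$-orbit of such components.

The permutation representation in Lemma 3 thus contains the regular representation of $A_x$, in which each irreducible $\rho$ occurs $\dim\rho$ times. This proves Theorem 2, and hence Theorem 1. ∎

## 4. An example

This example shows where the argument distinguishes Graham's variety from the Springer resolution. Take $G=SL_4$ and $x=E_{12}+E_{34}$, so that $I=\{\alpha_1,\alpha_3\}$ and $d_x=2$.

In the Springer resolution, the point $[1,x]$ has stabilizer $T^xU^x$, where
$$T^x=\{\operatorname{diag}(a,a,b,b):(ab)^2=1\}.$$
This group meets both components of $G^x$. The $G^x$-orbit of $[1,x]$ is therefore connected and yields only the trivial local system.

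The monoid $\Lambda$ contains the weight $\frac12(\alpha_1+\alpha_3)$, which takes the value $ab$ on $\operatorname{diag}(a,a,b,b)$. So
$$T^y=\{\operatorname{diag}(a,a,b,b):ab=1\},$$
which is connected. The orbit $G^x\cdot p$ consists of two surfaces exchanged by $A_x=\mathbb Z/2$, and it yields both irreducible local systems on $\mathcal O_x$.
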